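\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\opt}[1]{\mathcal O\sem{#1}}
\newcommand{\Ipi}{\mathrm I\pi}
\newcommand{\LL}{\mathcal L}
\newcommand{\out}[2]{\overline{#1}\langle #2\rangle}
\newcommand{\bout}[2]{\overline{#1}(#2)}
\newcommand{\Call}{\mathsf{Call}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\lk}{\mathbin{\triangleright}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\srv}[2]{#1{:=}#2}
\newcommand{\res}[1]{#1^{\downarrow}}
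\newcommand{\R}{\mathrel{\mathcal R}}
\newcommand{\Rc}{\mathrel{\mathcal R^{\circ}}}
\newcommand{\Sr}{\mathrel{\mathcal S}}
\newcommand{\bb}{\mathrel{\dot\approx}}
\newcommand{\loc}{\simeq_{\mathrm{loc}}}
\newcommand{\arr}[1]{\xrightarrow{#1}}
\newcommand{\Arr}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\num}[1]{\underline{#1}}

\title{Parallel Eager Functions as Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the equivalence induced on $\lambda$-terms by Milner's encoding of parallel call-by-value, in which function and argument are evaluated concurrently. We treat the unmodified polyadic encoding into the full $\pi$-calculus, as well as its version for the Internal $\pi$-calculus. In both cases, and on all terms, barbed congruence coincides with a normal-form bisimilarity in which the argument of a stuck call is tested inside the evaluation context of that call. The context can be dropped for terms that never have infinitely many pending calls, but not in general.

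We also characterise the contextual preorder. In contrast with sequential evaluation, contextual equivalence and barbed congruence differ: the former is $\Pi^0_2$, the latter is $\Sigma^1_1$-complete. The main technical tool is a cancellation law for finite parallel components, which holds without any image-finiteness assumption.
\end{abstract}

\section*{Introduction}

Milner's encodings of the $\lambda$-calculus into the $\pi$-calculus~\cite{Mil} separate terms that no $\lambda$-context can separate. The problem he left is to say exactly which terms receive equivalent encodings. For call-by-name, they are the terms with the same L\'evy--Longo tree~\cite{San00}. For call-by-value, the reference result is due to Durier, Hirschkoff and Sangiorgi~\cite{DHS}, who obtain the $\eta$-extension of Lassen's eager normal-form bisimilarity~\cite{Las}. Jaber and Sangiorgi~\cite{JS} later connected this result with operational game semantics.

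These works depart from Milner's setting in two ways. First, they restrict the target calculus. They use the Internal $\pi$-calculus $\Ipi$, which requires a modified encoding, or the Asynchronous Local $\pi$-calculus, which has fewer contexts. It is shown in~\cite{DHS} that the full $\pi$-calculus induces a different equivalence, but that equivalence is not identified. Secondly, they evaluate applications from left to right, whereas Milner's proofs concern the strategy that runs function and argument in parallel. The parallel case is left open in the conclusion of~\cite{DHS}. In this paper we remove both restrictions.

Under parallel evaluation an open term can be stuck on several calls at once, and even on infinitely many. For instance, let
\begin{equation}\label{e:D}
D=\Delta\Delta,\qquad \Delta=\lambda d.(xI)(dd),
\end{equation}
where $I$ is the identity. Since $D\to(xI)D$, the term $D$ issues the call $xI$ infinitely often without waiting for an answer. One more such call goes unnoticed, and we shall see that
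\begin{equation}\label{e:absorb}
\big(y\,(\lambda z.(xI)\Omega)\big)\,D\qquad\text{and}\qquad\big(y\,(\lambda z.\Omega)\big)\,D
\end{equation}
have equivalent encodings, although the two arguments of $y$ do not. Hence the arguments of stuck calls cannot be compared in isolation, as they are in Lassen's definition. Moreover, a process may have infinitely many inequivalent derivatives under one action. So the usual characterisation of barbed congruence, which assumes image-finiteness, does not apply.

Our contributions are the following. The first four hold both in $\pi$ and in $\Ipi$.
\begin{enumerate}
\item On all $\lambda$-terms, barbed congruence of the encodings coincides with \emph{parallel normal-form bisimilarity} (Theorem~\ref{t:main}). This relation tests the argument of a stuck call once, at the position that the call occupied.
\item If one of the two terms never has infinitely many pending calls, arguments may be tested in isolation. This hypothesis cannot be dropped (Theorem~\ref{t:local}).
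\item The contextual preorder is characterised, on all terms, by traces of $\lambda$-terms (Theorem~\ref{t:may}).
\item Contextual equivalence of the encodings is $\Pi^0_2$, and barbed congruence is $\Sigma^1_1$-complete (Theorem~\ref{t:complexity}). So the answer to Milner's problem depends on the behavioural equivalence chosen.
\item For the unmodified left-to-right encoding into the full $\pi$-calculus, both equivalences coincide with a refinement of Lassen's bisimilarity that observes tail calls and forwarded arguments (Theorem~\ref{t:ltr}).
\end{enumerate}
By Milner's encoding we mean the one retained in his journal paper, written in the polyadic calculus as in~\cite{DHS}. We do not treat its monadic presentation, nor the earlier variant that invalidates $\beta_v$-reduction.

The difficult part of (1) is completeness. An observer may invoke an argument many times, and at any later moment, when the context of the call has changed. We show that such changes affect only a finite part of the context, and that finite parts can be cancelled.

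\paragraph{Further related work}
The links and the optimised encoding that we use are adapted from~\cite{DHS}. Our pools are close to the concurrent configurations of~\cite{JS}; there several terms run side by side, but each is evaluated sequentially. Separating a call from its answer is in the spirit of ST-semantics~\cite{GV}. The net bisimilarity of Accattoli, Lancelot and Faggian~\cite{ALF} is another normal-form bisimilarity for open call-by-value. It does not validate $\eta$, and it is not derived from a process encoding.

To dispense with image-finiteness we adapt the universal contexts of Fournet and Gonthier~\cite{FG}, including their idea of coding integers with finitely many barbs. Cancellation of finite processes goes back to Milner and Moller~\cite{MM}. Our proof uses instead the classical chain-following argument that removes a finite set from both sides of a bijection. The way we organise the coinduction is in the style of Pous~\cite{Pous}.

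\paragraph{Structure of the paper}
Section~\ref{s:back} contains background material and Section~\ref{s:enc} the encodings. Section~\ref{s:nf} introduces parallel normal-form bisimilarity. Section~\ref{s:fa} proves operational correspondence, soundness and completeness. Section~\ref{s:ctx} is about contextual relations, and Section~\ref{s:ltr} about left-to-right evaluation. Two proofs about processes are placed in the appendices.

\section{Background material}\label{s:back}

\subsection{The parallel call-by-value $\lambda$-calculus}

Terms and values are
\[
M,N::=x\mid\lambda x.M\mid MN,\qquad\qquad V::=x\mid\lambda x.M .
\]
Terms may be open. Reduction $\to$ contracts a redex $(\lambda x.M)V$ to $M\{V/x\}$ at any position that is not under an abstraction. We write $\Rightarrow$ for its reflexive and transitive closure, $I$ for $\lambda x.x$, and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$.

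\subsection{The $\pi$-calculus}

We use the calculus of~\cite{DHS}, which is polyadic and sorted, and has neither sum nor matching:
\[
P::=\mathbf 0\;\big|\;a(\tilde b).P\;\big|\;\out a{\tilde b}.P\;\big|\;\nu a\,P\;\big|\;(P\mid P)\;\big|\;!a(\tilde b).P\;\big|\;\mathsf K\langle\tilde a\rangle .
\]
The constants $\mathsf K$ have recursive, name-closed definitions, and there may be infinitely many of them. A \emph{continuation name} $p,q,r$ carries a value name. A \emph{value name} $x,y,z,w$ carries a value name and a continuation name. We also use names that carry nothing. The bound output $\bout a{\tilde b}.P$ stands for $\nu\tilde b\,\out a{\tilde b}.P$. In $\Ipi$ all outputs are bound and tuples have distinct components. A process is \emph{asynchronous} if all its outputs have continuation $\mathbf 0$. Internal choice $P_1\oplus\dots\oplus P_n$ is $\nu c(\overline c\mid c.P_1\mid\dots\mid c.P_n)$, and $\tau.P$ is the case $n=1$.

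Transitions $\arr\mu$ are ground: the names bound by an action are fresh. Weak transitions are written $\Rightarrow$ and $\Arr\mu$, and weak bisimilarity $\approx$. A \emph{trace} is a finite sequence of visible actions. \emph{Expansion} $\gtrsim$ is the largest relation such that $P\gtrsim Q$ implies:
\begin{itemize}
\item if $P\arr\mu P'$, then $P'\gtrsim Q'$ for some $Q'$ with $Q\arr\mu Q'$, or with $\mu=\tau$ and $Q'=Q$;
\item if $Q\arr\mu Q'$, then $P\Arr\mu P'$ for some $P'\gtrsim Q'$.
\end{itemize}

We write $P\Downarrow_a$ if $P$ can output at $a$ after some internal steps. \emph{Barbed bisimilarity} $\bb$ is the largest symmetric relation that preserves the predicates $\Downarrow_a$ and matches $\Rightarrow$ with $\Rightarrow$. Let $\LL$ be $\pi$ or $\Ipi$. \emph{Barbed congruence} $P\cong^\LL Q$ holds if $C[P]\bb C[Q]$ for all $\LL$-contexts $C$. The \emph{contextual preorder} $P\sqsubseteq^\LL Q$ holds if $C[P]\Downarrow_a$ implies $C[Q]\Downarrow_a$ for all $C$ and $a$. Its kernel is \emph{contextual equivalence}.

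We use the following known facts.

\begin{theorem}[\cite{San96,San00,SW,DHS}]\label{t:known}\leavevmode
\begin{enumerate}
\item In $\Ipi$, and in the asynchronous $\pi$-calculus, $\approx$ and $\gtrsim$ are preserved by all operators. On asynchronous processes they are preserved by substitutions. Bisimilar $\Ipi$ processes are related by $\cong^{\Ipi}$, and bisimilar asynchronous processes by $\cong^\pi$.
\item Suppose $x$ occurs in $P$ and $Q$ only as the subject of outputs. Up to strong bisimilarity, the private replication in $\nu x(!x(\tilde b).Q\mid P)$ can be distributed over the operators of $P$, down to the outputs at $x$, and erased where $x$ does not occur.
\item In $\Ipi$, the contextual preorder is trace inclusion.
\end{enumerate}
\end{theorem}

\section{Milner's Encodings}\label{s:enc}

The encodings into $\pi$ and $\Ipi$ differ only in how a function is called:
\[
\Call(x,z,p)=\begin{cases}\out x{z,p}&\text{in }\pi,\\[2pt]
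\bout x{w,q}.(w\lk z\mid q\lk p)&\text{in }\Ipi .\end{cases}
\]
The \emph{links} of $\Ipi$ are defined recursively by $w\lk z=\;!w(y,r).\Call(z,y,r)$ and $q\lk p=q(z).\bout py.y\lk z$. Links of either sort compose~\cite{San96,DHS}:
\begin{equation}\label{e:link}
\nu b(a\lk b\mid b\lk c)\gtrsim a\lk c .
\end{equation}

We write $V\cdot z$ for the result of passing the name $z$ to the value $V$. For an abstraction, $(\lambda x.M)\cdot z$ is $M\{z/x\}$. For a variable, $x\cdot z$ is a new syntactic form, called a \emph{forwarded call}. The encoding at location $p$ is
\begin{align*}
\sem V p&=\bout py.\sem{\srv yV},&
\sem{\srv yV}&=\;!y(z,q).\sem{V\cdot z}q,\\
\sem{MN}p&=\nu q,r\big(\sem Mq\mid\sem Nr\mid q(y).r(w).\Call(y,w,p)\big),&
\sem{x\cdot z}p&=\Call(x,z,p).
\end{align*}
In $\pi$ this is the encoding called $\mathcal V'$ in~\cite{DHS}, with Milner's parallel clause for application. In $\Ipi$ it is the encoding of~\cite{DHS} with the same clause. Statements that do not name the calculus hold for both.

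In $\pi$, the processes $\sem Vp$ and $\nu y(\out py\mid\sem{\srv yV})$ are strongly bisimilar under every substitution. We may therefore regard the encodings as asynchronous.

\begin{lemma}\label{l:laws}
In each of the following laws, let the restricted name be distinct from $w$ and not free in $V$.
\begin{enumerate}
\item $\nu y(\sem{\srv yV}\mid\Call(y,w,p))\gtrsim\sem{V\cdot w}p$.
\item $\nu y(\sem{\srv yV}\mid\sem{\srv wy})\gtrsim\sem{\srv wV}$.
\item $\nu x(\sem{\srv xV}\mid\sem Mp)\gtrsim\sem{M\{V/x\}}p$.
\end{enumerate}
\end{lemma}
The proof is in Appendix~\ref{a:laws}.

\section{Parallel Normal-Form Bisimilarity}\label{s:nf}

\subsection{Run-time terms}

A call that has been issued but not yet answered is represented by a \emph{future} $\Box_q$. A \emph{marker} $[p]A$ runs $A$ and reports its value at $p$, instead of handing it to the surrounding term. The constant $\bot$ is inert. Run-time terms, evaluation contexts and \emph{commands} are
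\begin{gather*}
A,B::=M\mid AB\mid x\cdot z\mid\Box_q\mid[p]A\mid\bot,\\
E::=[\,]\mid EA\mid AE\mid[p]E,\qquad\qquad K,L::=[p]A\mid\bot .
\end{gather*}
There are no new values, and reduction is $E[(\lambda x.M)V]\to E[M\{V/x\}]$. We split the names of each sort into two infinite classes: \emph{ports}, which terms create, and \emph{external names}, which the observer creates. Variables and the names of markers are external. The names of futures are ports, and each occurs at most once.

A \emph{site} is an occurrence, in evaluation position, of a subterm listed in Figure~\ref{f:sites}. Each site $s$ has a label, which is an output action binding fresh ports, and a residue $\res s$. If the label binds a value name $w$, the site also has an \emph{argument}. In $\pi$, a call $xV$ or $x\cdot z$ placed directly under a marker is a \emph{tail call}; the site is then the marker together with the call.

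\begin{figure}[t]
\[
\begin{array}{l|l|l|l|l}
&\text{site }s&\text{label}&\text{argument}&\res s\\\hline
\text{return, in both calculi}&[p]V&\bout pw&V&\bot\\\hline
\text{call in }\Ipi&xV&\bout x{w,q}&V&\Box_q\\
&x\cdot z&\bout x{w,q}&z&\Box_q\\\hline
\text{non-tail call in }\pi&xV&\nu w,q\;\out x{w,q}&V&\Box_q\\
&x\cdot z&\nu q\;\out x{z,q}&\text{none}&\Box_q\\\hline
\text{tail call in }\pi&[p](xV)&\nu w\;\out x{w,p}&V&\bot\\
&[p](x\cdot z)&\out x{z,p}&\text{none}&\bot
\end{array}
\]
\caption{Sites}\label{f:sites}
\end{figure}

A future is \emph{resumed} when the observer answers it with a fresh external name $z$:
\[
\begin{array}{ll}
\text{in }\Ipi:& E[\Box_q]\arr{q(z)}E[z];\\[2pt]
\text{in }\pi:& E[\Box_q\,B]\arr{q(z)}E[z\,B]\qquad\text{and}\qquad E[V\,\Box_q]\arr{q(z)}E[V\cdot z].
\end{array}
\]
In $\pi$ we only consider terms whose futures are immediate subterms of applications; all our rules preserve this property. The last rule reflects the order of the prefixes $q(y).r(w)$ in the encoding: the argument is accepted only after the function.

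\subsection{The bisimilarity}

\begin{definition}[Parallel normal-form bisimilarity]\label{d:nf}
A symmetric relation $\mathcal R$ between commands with the same futures is a \emph{parallel normal-form bisimulation} if $K\R L$ implies the following.
\begin{enumerate}
\item If $K\Rightarrow E[s]$ for a site $s$, then $L\Rightarrow E'[s']$ for a site $s'$ with the same label, and
\begin{enumerate}
\item $E[\res s]\R E'[\res{s'}]$;
\item if $s$ and $s'$ have arguments $V$ and $V'$, then for fresh $z$ and $r$,
\[E\big[[r](V\cdot z)\big]\R E'\big[[r](V'\cdot z)\big].\]
\end{enumerate}
\item If $K\Rightarrow\arr{q(z)}K'$, then $L\Rightarrow\arr{q(z)}L'$ with $K'\R L'$.
\end{enumerate}
The largest such relation is written $\simeq^\LL$, or just $\simeq$. The \emph{local} variant $\loc$ is obtained by requiring $[r](V\cdot z)\R[r](V'\cdot z)$ in clause (1b). For $\lambda$-terms, $M\simeq N$ means $[p]M\simeq[p]N$, and similarly for $\loc$.
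\end{definition}

The local variant is the direct parallel analogue of Lassen's definition. The relation $\simeq$ differs from it only in leaving the argument where the call stood.

\begin{example}
Let $x\ne y$, and let $a,b$ not be free in $V,V'$. In $\Ipi$ the following pairs are related by $\loc$:
\[
I(xV)\text{ and }xV;\qquad\lambda y.xy\text{ and }x;\qquad(\lambda ab.M)(xV)(yV')\text{ and }(\lambda ba.M)(yV')(xV).
\]
In $\pi$ none of them is related by $\simeq$. The first pair differs by a tail call, the second by a forwarded call, and the third by the order in which the two answers are accepted.
\end{example}

\section{Full Abstraction for Barbed Congruence}\label{s:fa}

\subsection{Pools}

We first describe, in terms of the $\lambda$-calculus, the complete interaction of a term with an observer. A \emph{pool} $T,S$ is a finite multiset, written with $\mid$, of commands and of \emph{servers} $\srv wV$, where $w$ is a port. No port may occur twice. A step of a pool is a step of one of its components. It is a reduction, a resumption, or one of
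\[
E[s]\arr\mu E[\res s]\mid\srv wV,\qquad\qquad\srv wV\arr{w(z,r)}\srv wV\mid[r](V\cdot z).
\]
In the first rule $s$ is a site with label $\mu$ and argument $V$; if there is no argument, no server is created. In the second rule $z$ and $r$ are fresh external names. Every trace of a pool obeys the following \emph{discipline}: inputs have ports as subjects, outputs have external subjects, and each object of an output is either bound or external.

Distinct redexes, sites and resumable futures occupy disjoint subterms, and acting on one of them leaves the others in place. So reduction has the diamond property and commutes with the other steps. It follows that conversion, the equivalence generated by $\to$, is a weak bisimulation. It also follows that a term either has a normal form or \emph{diverges}, meaning that each of its reducts can be reduced further.

We identify convertible pools, and for visible $\mu$ we write $T\arr\mu T'$ when some reduct of $T$ has such a step. Let $\sim$ be bisimilarity for these transitions, between pools with the same ports. By the above, it coincides with weak bisimilarity for the individual steps. All the relations we use on pools are closed under injective renaming, and bound names are always taken fresh.

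An \emph{output} of $T$ is a position, in one of its commands, at which some reduct of $T$ has a site. The outputs form a countable set $\Out(T)$, and $T/e$ is the result of performing the output $e$. A pool is \emph{finite} if $\Out(T)$ is finite. To \emph{close} a port is to delete the server, or to replace by $\bot$ the future, that bears its name.

\begin{lemma}\label{l:basic}\leavevmode
\begin{enumerate}
\item $\Out(T/e)=\Out(T)\setminus\{e\}$, with unchanged labels, and $T/e/d=T/d/e$.
\item At a port $a$ of $T$ there is at most one input transition, whose result we write $T/a$. For $e\in\Out(T)$, it exists in $T$ iff it exists in $T/e$, and then $T/a/e=T/e/a$.
\item Closing the same port on both sides preserves $\sim$ and $\simeq$.
\item $E[K]\sim E[\bot]\mid K$ for every command $K$. If $A$ diverges, then $E[A]\sim E[\bot]\mid[p]A$ for every $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
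Sites and residues are normal and are not values. Replacing a site by its residue therefore neither enables nor disables a step elsewhere in the term. With the disjointness noted above, this gives (1) and (2). Closing a port removes the inputs at that port and no other step, which gives (3).

For (4), commands and divergent terms are both closed under steps. Neither is ever a value, a call or a future. So no step involves both the hole and its surroundings, the surroundings behave as they do in $E[\bot]$, and the marker in $[p]A$ is never used.
\end{proof}

The next lemma says that each position interacts with only a finite part of its context.

\begin{lemma}[Splitting]\label{l:split}
For every $E$ there are a context $E_0$ and a pool $S_0$ such that $E[B]\sim E_0[B]\mid S_0$ for all $B$. Moreover $E_0[B]$ is finite whenever $B$ is normal and not a value.
\end{lemma}
\begin{proof}
Consider the finitely many subterms hanging off the path from the root of $E$ to the hole. By Lemma~\ref{l:basic}(4) we may replace each divergent one, say $A$, by $\bot$, and put $[p]A$ into $S_0$. The others have normal forms. If $B$ is normal and not a value, no application on the path ever becomes a redex. Hence $E_0[B]$ has a normal form, which has finitely many sites.
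\end{proof}

\subsection{Operational Correspondence}\label{s:oc}

As in~\cite{DHS}, we contract the administrative communications of the encoding. Put $(A\at r)P=\nu r(\opt Ar\mid P)$, except that in $\pi$ we put $(\Box_q\at r)P=P\{q/r\}$. The optimised encoding $\mathcal O$ agrees with $\sem\cdot$ on values, forwarded calls and servers, and
\[
\opt\bot p=\mathbf 0,\qquad\opt{[r]A}p=\opt Ar,\qquad\opt{\Box_q}p=q\lk p\ \text{ (in }\Ipi).
\]
For applications we set
\begin{align}
\opt{AB}p&=(A\at q)(B\at r)\,q(y).r(w).\Call(y,w,p)&&\text{if $A$ is not a value,}\label{o1}\\
\opt{VB}p&=(B\at r)\,r(w).\sem{V\cdot w}p&&\text{if $B$ is not a value,}\label{o2}\\
\opt{(\lambda x.M)V}p&=\tau.\sem{M\{V/x\}}p,\label{o3}\\
\opt{xV}p&=\begin{cases}\nu w(\out x{w,p}\mid\sem{\srv wV})&\text{in }\pi,\\
\bout x{w,q}.(\sem{\srv wV}\mid q\lk p)&\text{in }\Ipi.\end{cases}\label{o4}
\end{align}
The encoding of a command does not depend on $p$. For a pool, $\opt T$ is the parallel composition of the encodings of its components.

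\begin{lemma}\label{l:opt}
If $A$ is a value, the right-hand side of \eqref{o1} expands that of \eqref{o2}. If $B$ is a value, the right-hand side of \eqref{o2} expands that of \eqref{o3} or \eqref{o4}. Consequently $\sem Mp\gtrsim\opt Mp$.
\end{lemma}
\begin{proof}
For the first claim, perform the communication at $q$, move the server under the prefix $r(w)$, and apply Lemma~\ref{l:laws}(1). For the second, $(V'\at r)\,r(w).\sem{V\cdot w}p$ is strongly bisimilar to $\tau.\nu w(\sem{\srv w{V'}}\mid\sem{V\cdot w}p)$. If $V$ is an abstraction, apply Lemma~\ref{l:laws}(3). If $V$ is a variable, drop the $\tau$ and, in $\Ipi$, apply Lemma~\ref{l:laws}(2) under the output prefix. The last claim follows by induction on $M$.
\end{proof}

\begin{proposition}[Operational correspondence]\label{p:oc}
The process $\sem Mp$ is weakly bisimilar to the pool $[p]M$. Hence $\sem Mp\approx\sem Np$ iff $[p]M\sim[p]N$.
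\end{proposition}
\begin{proof}
Here we use individual steps of pools, reductions being labelled $\tau$. If $A$ is not a value, $\opt Ar$ has no unguarded output with subject $r$. So the subprocesses in \eqref{o1} and \eqref{o2} cannot communicate at the restricted locations. They cannot communicate at other names either, as there are no inputs at external names and no outputs at ports. The transitions of $\opt T$ are therefore exactly the following:
\begin{itemize}
\item the $\tau$ of \eqref{o3}, for each redex of $T$;
\item one output for each site, with the label given in Figure~\ref{f:sites};
\item one input for each resumable future and for each server.
\end{itemize}
In $\pi$, a non-tail call extrudes its own location $q$. This turns $(c\at q)P$, where $c$ is the call, into $P=(\Box_q\at q)P$ in parallel with the new server, if any. A future in argument position contributes an unguarded input in \eqref{o2}, but not in \eqref{o1}.

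Thus the transitions $\opt T\arr\mu P$ correspond to the steps $T\arr\mu T'$. In each case $P\gtrsim\opt{T'}$. Indeed, by Lemma~\ref{l:opt} the new subprocess expands the optimised encoding of the new subterm. If that subterm is a value, the same lemma brings its parent to the appropriate clause. It follows that $\{(P,T):P\gtrsim\opt T\}$ is a weak bisimulation, and it contains $(\sem Mp,[p]M)$.
\end{proof}

\begin{proposition}\label{p:barbed}
For all $M$ and $N$, we have $\sem Mp\cong^\LL\sem Np$ iff $\sem Mp\approx\sem Np$.
\end{proposition}

The implication from right to left is Theorem~\ref{t:known}(1). The converse is proved in Appendix~\ref{a:test}, by means of a single context that can play every bisimulation game. It remains to show that $\sim$ and $\simeq$ agree on commands.

\subsection{Soundness}

\begin{proposition}[Soundness]\label{p:sound}
If $K\sim L$, then $K\simeq L$.
\end{proposition}
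\begin{proof}
We show that $\sim$ satisfies Definition~\ref{d:nf} on commands. Clause (2) is immediate, and so is clause (1) for sites without argument. Let $K\Rightarrow E[s]$, where $s$ has argument $V$. Matching this output gives $L\Rightarrow E'[s']$ with the same label and
\[
E[\res s]\mid\srv wV\;\sim\;E'[\res{s'}]\mid\srv w{V'} .
\]
Closing $w$ gives (1a). For (1b), perform the input at $w$, and then close $w$ and the new future, if there is one. This gives $E[\bot]\mid[r](V\cdot z)\sim E'[\bot]\mid[r](V'\cdot z)$, and Lemma~\ref{l:basic}(4) concludes.
\end{proof}

\subsection{Completeness and Full Abstraction}\label{s:complete}

We close $\simeq$ under four rules and prove that the closure is a bisimulation.

\begin{definition}\label{d:adm}
An equivalence $\mathcal R$ between pools with the same ports is \emph{admissible} if it contains $\sim$, is closed under injective renaming, and satisfies the following rules whenever the pools in them are well formed.
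\begin{enumerate}
\item[(A1)] If $T\R T'$, then $T\mid S\R T'\mid S$.
\item[(A2)] If the outputs $e$ and $e'$ have the same label and $T/e\R T'/e'$, then $T\R T'$.
\item[(A3)] If $F$ is finite and $F\mid T\R F\mid T'$, then $T\R T'$.
\item[(A4)] If $T\mid[r](V\cdot z)\R T\mid[r](V'\cdot z)$ with $z,r$ fresh, then $T\mid\srv wV\R T\mid\srv w{V'}$.
\end{enumerate}
\end{definition}

The first lemma shows that a test passed in some context is still passed after the context has moved.

\begin{lemma}[Transfer]\label{l:transfer}
Let $\mathcal R$ be admissible, let $J,J'$ be commands without futures, and suppose $T\mid J\R T\mid J'$. Then $T_1\mid J\R T_1\mid J'$ in each of these cases:
\begin{enumerate}
\item $T=E[B]\mid S$ and $T_1=E[B']\mid S$, where $B$ is normal and not a value;
\item $T\arr\mu T_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), use Lemma~\ref{l:split} to replace $E[B]$ by $E_0[B]\mid S_0$ on both sides. Cancel the finite pool $E_0[B]$ by (A3), add $E_0[B']$ by (A1), and use Lemma~\ref{l:split} again.

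For (2), an output or a resumption replaces a site, a future, or a subterm $V\,\Box_q$, and possibly adds a server. An input at a server adds a command. So (1) and (A1) suffice.
\end{proof}

Given $\mathcal R$, call a symmetric relation $\mathcal S\subseteq\mathcal R$ \emph{stable} if it has the following property. Whenever $T\Sr T'$ and $T\arr\mu T_1$, there is a transition $T'\arr\mu T_1'$ such that $T_1\Sr T_1'$ if $\mu$ is an output, and $T_1\R T_1'$ if $\mu$ is an input. Let $\mathcal R^\circ$ be the largest stable relation.

\begin{lemma}\label{l:key}
If $\mathcal R$ is admissible, so is $\mathcal R^\circ$.
\end{lemma}
\begin{proof}
The relation $\sim$, the renamings of $\mathcal R^\circ$, and the composition $\mathcal R^\circ\mathcal R^\circ$ are stable. So $\mathcal R^\circ$ is an equivalence, contains $\sim$, and is closed under renaming. For each rule we exhibit a stable relation $\mathcal S$. In each case $\mathcal S\subseteq\mathcal R$, because $\mathcal R^\circ\subseteq\mathcal R$ and $\mathcal R$ satisfies the same rule.

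\smallskip\noindent\emph{Rule (A1).}
Take the pairs $(T\mid S,\,T'\mid S)$ with $T\Rc T'$. A transition of $T$ is matched by $T'$, and one of $S$ by itself. For inputs, use (A1) for $\mathcal R$.

\smallskip\noindent\emph{Rule (A2).}
Let $\mathcal S$ consist of $\mathcal R^\circ$ and of the pairs $(T,T')$ such that $T/e\Rc T'/e'$ for some $e,e'$ with the same label. We use Lemma~\ref{l:basic}(1,2). The output $e$ is matched by $e'$. For another output $d$, there is $d'$ with the same label and $T/e/d\Rc T'/e'/d'$. Commuting the outputs shows that $T/d\Sr T'/d'$. For an input at $a$, we have $T/a/e=T/e/a\R T'/e'/a=T'/a/e'$. So $T/a\R T'/a$ by (A2) for $\mathcal R$.

\smallskip\noindent\emph{Rule (A3).}
Let $\mathcal S$ consist of the pairs $(T,T')$ such that $F\mid T\Rc F\mid T'$ for some finite $F$. An input of $T$ is at a port that is not a port of $F$. It is therefore matched by $T'$, and (A3) for $\mathcal R$ removes $F$.

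Now let $e\in\Out(T)$. In $F\mid T$, perform $e$ and all the outputs of $F$, one after another. The answers of $F\mid T'$ define a label-preserving injection
\[
f:\ \Out(F)\uplus\{e\}\longrightarrow\Out(F)\uplus\Out(T'),
\]
and the resulting pools are related by $\mathcal R^\circ$. Outputs commute and $\mathcal R^\circ$ satisfies (A2), so we can undo all of them but one. Hence
\begin{equation}\label{e:single}
(F\mid T)/d\;\Rc\;(F\mid T')/f(d)\qquad\text{for each $d$ in the domain of $f$.}
\end{equation}
Put $d_0=e$, and $d_{i+1}=f(d_i)$ as long as $f(d_i)\in\Out(F)$. The $d_i$ are distinct, because $f$ is injective and $d_0\notin\Out(F)$. Since $F$ is finite, some $e'=f(d_k)$ lies in $\Out(T')$. All these outputs have the label of $e$, and by renaming we may use the same fresh ports for all of them.

If $k=0$, then \eqref{e:single} says that $T/e\Sr T'/e'$. Otherwise it gives, for $0<i<k$,
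\[
F\mid T/e\;\Rc\;F/d_1\mid T',\qquad
F/d_i\mid T\;\Rc\;F/d_{i+1}\mid T',\qquad
F/d_k\mid T\;\Rc\;F\mid T'/e'.
\]
Let $G$ be a copy of $F$ with fresh ports, so that $G\mid T'\Rc G\mid T$. By (A1), we may add $G$ to each of the relations above, and we also have $F/d_i\mid G\mid T'\Rc F/d_i\mid G\mid T$ for $1\le i\le k$. The relations now form a chain, and transitivity gives
\[
F\mid G\mid T/e\;\Rc\;F\mid G\mid T'/e' .
\]
As $F\mid G$ is finite, $T/e\Sr T'/e'$.

\smallskip\noindent\emph{Rule (A4).}
Fix $V,V'$, and put $J=[r](V\cdot z)$ and $J'=[r](V'\cdot z)$. Let $\mathcal S$ be the symmetric closure of the set of pairs $(T\mid\srv wV,\ T\mid\srv w{V'})$ such that $T\mid J\R T\mid J'$, with $z,r$ fresh. A transition of $T$ is matched by itself, and the result is in $\mathcal S$ by Lemma~\ref{l:transfer}. For the input at $w$, (A1) for $\mathcal R$ gives
\[
T\mid\srv wV\mid J\;\R\;T\mid\srv w{V'}\mid J\;\R\;T\mid\srv w{V'}\mid J'.\qedhere
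\]
\end{proof}

\begin{lemma}\label{l:nfstable}
If $\mathcal R$ is admissible and contains $\simeq$, then $\mathcal R^\circ$ contains $\simeq$.
\end{lemma}
\begin{proof}
Let $\Sigma$ and $\Sigma'$ range over pools of servers $\srv{w_i}{V_i}$ and $\srv{w_i}{V_i'}$ with the same ports. Write $J_i=[r](V_i\cdot z)$ and $J_i'=[r](V_i'\cdot z)$, with $z,r$ fresh. Let $\mathcal S$ consist of the pairs $(K\mid\Sigma,\ L\mid\Sigma')$ such that
\[
K\simeq L\qquad\text{and}\qquad K\mid J_i\R K\mid J_i'\ \text{ for all }i .
\]
This relation contains $\simeq$, and it is symmetric because $K\R L$. Replacing the servers one at a time, by (A1) and (A4), we get $K\mid\Sigma\R K\mid\Sigma'\R L\mid\Sigma'$. So $\mathcal S\subseteq\mathcal R$. We check that $\mathcal S$ is stable.

For an input at $w_i$, we have $K\mid\Sigma\mid J_i\R K\mid\Sigma\mid J_i'\R L\mid\Sigma'\mid J_i'$. A resumption of $K$ is matched by clause (2) of Definition~\ref{d:nf}, and an output by clause (1). In both cases the new commands are related by $\simeq$, and the conditions on the existing servers persist by Lemma~\ref{l:transfer}(2).

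It remains to check the condition for a new server. Let the matched sites be $s$ in $E$ and $s'$ in $E'$, and let $J,J'$ be the commands associated with their arguments. Clause (1a) and Lemma~\ref{l:basic}(3) give $E[\bot]\simeq E'[\bot]$. Together with clause (1b) and Lemma~\ref{l:basic}(4), this yields
\[
E[\bot]\mid J\;\sim\;E[J]\;\R\;E'[J']\;\sim\;E'[\bot]\mid J'\;\R\;E[\bot]\mid J'.
\]
By Lemma~\ref{l:transfer}(1), $E[\res s]\mid J\R E[\res s]\mid J'$, as required.
\end{proof}

\begin{proposition}[Completeness]\label{p:complete}
If $K\simeq L$, then $K\sim L$. Moreover, $\sim$ is admissible.
\end{proposition}
\begin{proof}
Let $\mathcal R$ be the least admissible relation containing $\simeq$. It exists because all the conditions are closure rules. By Lemmas~\ref{l:key} and~\ref{l:nfstable}, $\mathcal R^\circ$ is admissible and contains $\simeq$. Hence $\mathcal R=\mathcal R^\circ$, which makes $\mathcal R$ a bisimulation. So $\mathcal R$ is $\sim$.
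\end{proof}

Propositions~\ref{p:oc}, \ref{p:barbed}, \ref{p:sound} and~\ref{p:complete} together give the main result.

\begin{theorem}[Full abstraction]\label{t:main}
Let $\LL$ be $\pi$ or $\Ipi$. For all $\lambda$-terms $M$ and $N$,
\[
M\simeq^\LL N\qquad\text{iff}\qquad\sem Mp\cong^\LL\sem Np .
\]
\end{theorem}

\subsection{Finitary terms}

A pool is \emph{finitary} if every pool reachable from it is finite. A term $M$ is finitary if $[p]M$ is. A finitary term may still diverge, and may unfold to an infinite tree.

\begin{theorem}\label{t:local}
$M\loc N$ implies $M\simeq N$. The converse holds if $M$ is finitary, and fails in general.
\end{theorem}
\begin{proof}
Relate two pools when their components can be paired as follows: commands are related by $\loc$, and servers $\srv wV$ and $\srv w{V'}$ satisfy $[r](V\cdot z)\loc[r](V'\cdot z)$. This is a bisimulation, so $\loc$ is included in $\sim$, hence in $\simeq$.

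For the converse, note that $\sim$ preserves finitariness: a pool has at least $n$ outputs iff it can perform $n$ outputs in a row. We show that $\sim$ is a local bisimulation on finitary commands. Only the clause on arguments is new. With the notation of Proposition~\ref{p:sound}, put $J=[r](V\cdot z)$ and $J'=[r](V'\cdot z)$. Then
\[
E[\res s]\mid J\;\sim\;E'[\res{s'}]\mid J'\;\sim\;E[\res s]\mid J'.
\]
Since $E[\res s]$ is finite, (A3) gives $J\sim J'$. The commands $E[\res s]$ and $J$ are finitary, being components of reachable pools.

Finally, consider the terms in \eqref{e:absorb}, with arguments $U=\lambda z.(xI)\Omega$ and $U'=\lambda z.\Omega$. They are not related by $\loc$, because $[r](U\cdot z)$ has an output and $[r](U'\cdot z)$ has none. On the other hand, Lemma~\ref{l:basic}(4) gives $[p]D\sim[p]((xI)\bot)\mid[p]D$ and $[r](U\cdot z)\sim[p]((xI)\bot)$. Hence
\[
[p]D\mid[r](U\cdot z)\;\sim\;[p]D\;\sim\;[p]D\mid[r](U'\cdot z).
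\]
Rules (A4), (A1) and (A2) now give $[p]((yU)\bot)\mid[p]D\sim[p]((yU')\bot)\mid[p]D$. By Lemma~\ref{l:basic}(4) again, the two terms are related by $\sim$, hence by $\simeq$.
\end{proof}

\begin{remark}\label{r:seq}
The sequential setting of~\cite{DHS} is a special case. Let $M^*$ be obtained from $M$ by rewriting each application $M_1M_2$ as $(\lambda f.fM_2)M_1$, with $f$ fresh. Every application in $M^*$ has a value in function position, so reachable commands have at most one output and $M^*$ is finitary. By the first claim of Lemma~\ref{l:opt}, used twice for each application, $\sem{M^*}p$ expands the left-to-right encoding of $M$.
\end{remark}

\section{Contextual equivalence and preorders}\label{s:ctx}

\subsection{Traces}

Without matching, a test cannot confirm that a name is fresh unless it can communicate on that name. Accordingly, in $\pi$ we say that a trace $t$ \emph{covers} $s$ if $t$ is obtained from $s$ by replacing some bound continuation names of outputs, which do not occur later in $s$, by free names. In $\Ipi$, a trace covers only itself.

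\begin{theorem}[Full abstraction on preorders]\label{t:may}
For all $M$ and $N$, we have $\sem Mp\sqsubseteq^\LL\sem Np$ iff every trace of $[p]M$ is covered by a trace of $[p]N$.
\end{theorem}
\begin{proof}
By Proposition~\ref{p:oc}, encodings and pools have the same traces. For $\Ipi$ the result is then Theorem~\ref{t:known}(3). We consider $\pi$.

\smallskip\noindent\emph{Only if.}
Let $s$ be a trace of $[p]M$. By prolonging it, we may assume that it contains an input at every server it creates. Build a test that first performs the actions complementary to $s$, in order. Next, for each free object $n$ of an output of $s$, which the test has received as $n'$, it runs $\bout n{\tilde b}.(\cdots)\mid n'(\tilde b).\mathbf 0$, where the dots stand for the remaining checks. Finally it emits a fresh barb.

The process $\sem Mp$ passes this test, so $\sem Np$ passes it too, along some trace $t$. By the discipline, $\sem Np$ never inputs at an external name. So each check succeeds only if $n'=n$, and each received name on which the test sends while following $s$ was bound in $t$. Therefore $t$ covers $s$.

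\smallskip\noindent\emph{If.}
It suffices to consider contexts $[\,]\sigma\mid R$, where $\sigma$ is a substitution. Indeed, a computation leading to a barb activates finitely many copies of the hole. After unfolding the replications above the hole, these copies can be replaced one at a time. Each copy, when activated, stands in a context of this form, under restrictions. We prove the following claim for asynchronous $P$.
\begin{quote}
If $(P\sigma\mid R)\Downarrow_a$, then $P$ has a trace $s$ such that $(Q\sigma\mid R)\Downarrow_a$ for every asynchronous $Q$ having a trace that covers $s$.
\end{quote}
We use induction on the length of the computation. If the barb is immediate, take for $s$ the empty trace or the relevant output of $P$. Otherwise we put in front of the trace given by induction:
\begin{itemize}
\item nothing, if the first step is internal to $R$ or comes from a $\tau$ of $P$;
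\item the action of $P$, if $P\sigma$ communicates with $R$;
\item an output followed by an input, if $P\sigma$ communicates with itself because $\sigma$ identifies their subjects.
\end{itemize}
After an input, the induction hypothesis is applied with $\sigma$ extended by the names received. If $Q$ performs these very actions, it can replay the step. In the third case, asynchrony lets us delay its output until its input is ready.

Suppose instead that $Q$ emits a free name $r$ where $P$ emitted a bound name $q$. Then $q$ is not free in the derivative of $Q$. The state reached is therefore obtained by the substitution $\{r\sigma/q\}$ from a state to which the induction hypothesis applies. Substitutions preserve reductions, and $a\neq q$, so the barb is still reached.
\end{proof}

\subsection{Separation from barbed congruence}

A \emph{tree} is a nonempty prefix-closed subset of $\mathbb N^*$, and trees are compared as unordered rooted trees. We use the $\Sigma^1_1$-completeness of isomorphism of computable trees~\cite{GK,FF}: for each $\Sigma^1_1$ set $X\subseteq\mathbb N$ there are uniformly computable trees $t_n,t_n'$ such that $n\in X$ iff $t_n$ and $t_n'$ are isomorphic.

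\begin{theorem}\label{t:complexity}
In both calculi, barbed congruence of the encodings is $\Sigma^1_1$-complete, already on closed terms. Contextual equivalence of the encodings is $\Pi^0_2$, and is strictly coarser.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorems~\ref{t:main} and~\ref{t:may}. The clauses of Definition~\ref{d:nf} are arithmetical in $\mathcal R$, and the traces of a pool are recursively enumerable.

Let $t$ be a computable tree, and code numbers and sequences by closed values $\num i$ and $\num u$. By $\lambda$-definability there are closed values $\mathsf{succ}$, $\mathsf{ext}$ and $\mathsf{mem}$ with the following behaviour: $\mathsf{succ}\,\num i\Rightarrow\num{i+1}$; $\mathsf{ext}\,\num u\,\num i\Rightarrow\num{ui}$; and $\mathsf{mem}\,\num u\,\num i$ reduces to $\lambda ab.a$ if $ui\in t$ and to $\lambda ab.b$ otherwise. Writing $N$ for $h\,h\,u\,(\mathsf{succ}\,i)\,z$, put
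\begin{gather*}
H=\lambda h\,u\,i\,z.\ \mathsf{mem}\,u\,i\ \Big(\lambda d.\big(\lambda v.(z\,(\lambda z'.h\,h\,v\,\num0\,z'))\,N\big)(\mathsf{ext}\,u\,i)\Big)\ (\lambda d.N)\ I,\\
W_{u,i}=H\,H\,\num u\,\num i\,z,\qquad\qquad V_u=\lambda z.W_{u,0}.
\end{gather*}
In at least one step, $W_{u,i}$ reduces to $(zV_{ui})\,W_{u,i+1}$ if $ui\in t$, and to $W_{u,i+1}$ otherwise. So $W_{u,0}$ diverges. The outputs of $[r]W_{u,0}$ are exactly the non-tail calls $zV_c$, one for each child $c$ of $u$. Each future that they create can be resumed at once, with no further effect.

Let $V'_u$ and $W'_{u,i}$ be built in the same way from $t'$. We claim that $V_\varepsilon\simeq V'_\varepsilon$ iff $t$ and $t'$ are isomorphic. An isomorphism yields a local bisimulation, by matching corresponding calls.

Conversely, write $u\asymp u'$ if $[r]W_{u,0}\sim[r]W'_{u',0}$. From $V_\varepsilon\simeq V'_\varepsilon$ we get $\varepsilon\asymp\varepsilon$. Suppose $u\asymp u'$. Play outputs alternately on the two sides, each time choosing the least child not yet matched. This builds a bijection $g$ between the children of $u$ and those of $u'$. Once a child $c$ has been matched, perform the input at its server, with fresh names $z',r'$. From then on, disallow all actions at $z$ and at the existing ports. The remaining transitions are those of $[r'](V_c\cdot z')$ and $[r'](V'_{g(c)}\cdot z')$, in which $z$ does not occur. Hence $c\asymp g(c)$. Repeating this level by level gives an isomorphism, which proves the claim and the lower bound.

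Barbed congruence is included in contextual equivalence, and the complexities show that the inclusion is strict.
\end{proof}

\begin{example}
Let $t$ consist of a root with one branch of each finite length, and let $t'$ have an infinite branch in addition. A trace explores only a finite subtree, and every finite subtree of either tree embeds into the other. So $V_\varepsilon$ and $V'_\varepsilon$ have contextually equivalent encodings. These encodings are not barbed congruent, as the trees are not isomorphic.
\end{example}

\section{Left-to-right evaluation in the full $\pi$-calculus}\label{s:ltr}

In this section the target is $\pi$, evaluation contexts are $E::=[\,]\mid EA\mid VE\mid[p]E$, and application is encoded by
\[
\sem{MN}p=\nu q\big(\sem Mq\mid q(y).\nu r(\sem Nr\mid r(w).\out y{w,p})\big).
\]
This is exactly the encoding $\mathcal V'$ of~\cite{DHS}. Take $(A\at q)\,q(y).\nu r(\sem Br\mid r(w).\out y{w,p})$ as the right-hand side of \eqref{o1}. Then Lemmas~\ref{l:laws} and~\ref{l:opt}, Proposition~\ref{p:oc} and Theorem~\ref{t:may} hold with the same proofs.

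A command now has at most one redex, site or future, and its future can always be resumed. So futures and markers are not needed to state the result. We consider terms without futures, markers and $\bot$, and write $M\Downarrow M'$ if $M'$ is the normal form of $M$. For a nonempty context $E$, let $E\lceil z\rceil$ be $E_0[zB]$ if $E=E_0[[\,]B]$, and $E_0[V\cdot z]$ if $E=E_0[V[\,]]$.

\begin{definition}\label{d:strict}
\emph{Strict eager normal-form bisimilarity} is the largest relation $\mathcal R$ such that $M\R N$ implies one of the following, where $z$ is fresh.
\begin{enumerate}
\item Both $M$ and $N$ diverge.
\item $M\Downarrow V$ and $N\Downarrow V'$, with $V\cdot z\R V'\cdot z$.
\item $M\Downarrow E[c]$ and $N\Downarrow E'[c']$, where
\begin{enumerate}
\item either $c=c'=x\cdot y$, or $c=xV$ and $c'=xV'$ with $V\cdot z\R V'\cdot z$; and
\item either $E=E'=[\,]$, or both are nonempty and $E\lceil z\rceil\R E'\lceil z\rceil$.
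\end{enumerate}
\end{enumerate}
\end{definition}

Clause (3b) accounts for the failure of $I(xV)=xV$ observed in~\cite{DHS}. Clause (3a) separates $x$ from $\lambda y.xy$, and $x(yV)$ from $x(I(yV))$.

\begin{theorem}\label{t:ltr}
For all $\lambda$-terms $M$ and $N$, the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ are strictly eager normal-form bisimilar;
\item their left-to-right encodings are barbed congruent in $\pi$;
\item their left-to-right encodings are contextually equivalent in $\pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal R$ be the relation of Definition~\ref{d:strict}. Relate two pools if their components can be paired as follows: $\bot$ with $\bot$; $[p]M$ with $[p]N$ when $M\R N$; $[p]E[\Box_q]$ with $[p]E'[\Box_q]$ when $E\lceil z\rceil\R E'\lceil z\rceil$; and $\srv wV$ with $\srv w{V'}$ when $V\cdot z\R V'\cdot z$. This is a bisimulation. By Proposition~\ref{p:oc} and Theorem~\ref{t:known}(1), (1) implies (2). Clearly (2) implies (3).

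Assume (3). Any trace can be prolonged by resuming all its pending futures, and then it is covered only by itself. By Theorem~\ref{t:may}, $[p]M$ and $[p]N$ have the same traces. We show that this property satisfies Definition~\ref{d:strict}.

The command $[p]M$ has no transition if $M$ diverges, and exactly one otherwise. So either both terms diverge, or both have a single output, with the same label and with trace-equivalent derivatives. The label determines the shape of the normal form, including whether the call is forwarded and whether $E$ is empty. A derivative has no output, at most one server $\srv wV$, and at most one future $\Box_q$.

Consider the traces of the derivative that start with $w(z,r)$ and use neither $w$ nor $q$ afterwards. They continue exactly as the traces of $[r](V\cdot z)$. Likewise, those that start with $q(z)$ and never use $w$ continue exactly as the traces of $[p]E\lceil z\rceil$. The required pairs are therefore trace equivalent, and (1) follows.
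\end{proof}

\section{Conclusion}

We have identified the equivalence induced by Milner's polyadic call-by-value encoding, with parallel evaluation and with the full $\pi$-calculus as target, and we have done the same for $\Ipi$. Barbed congruence is a normal-form bisimilarity on all terms. Concurrency affects it through infinite families of pending calls, which can absorb the behaviour of an argument. Such families also separate barbed congruence from contextual equivalence.

Some questions remain. Under parallel evaluation our characterisation of the contextual preorder is by traces, not by normal forms. We do not know whether contextual equivalence and barbed congruence coincide on finitary terms. Nor have we treated the Asynchronous Local $\pi$-calculus or the monadic encoding. In the latter a call consists of several successive messages, so Lemma~\ref{l:basic}(1) would need to be reformulated.

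\appendix

\section{Properties of the encodings (Section~\ref{s:enc})}\label{a:laws}

\begin{proof}[Proof of Lemma~\ref{l:laws}]
For a given $V$, law (1) implies law (2): move $\sem{\srv yV}$ under the prefix of $\sem{\srv wy}=\;!w(z,q).\Call(y,z,q)$, using Theorem~\ref{t:known}(2). Law (2) in turn implies law (3) for all $M$. Indeed, $x$ occurs in $\sem Mp$ only as an output subject within subprocesses $\sem{\srv wx}$, and $\sem{\srv xV}$ can be distributed to each of them.

In $\pi$, law (1) is a single private communication followed by the erasure of the server.

In $\Ipi$, law (2) for a variable $V$ is \eqref{e:link}. So law (3) holds when $V$ is a variable. Following~\cite{DHS}, we prove law (1) together with
\begin{equation}\label{e:cont}
\nu p(\sem Mp\mid p\lk q)\gtrsim\sem Mq ,
\end{equation}
by induction on the size of the term. For a value, law (1) is proved before \eqref{e:cont}.

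After the communication at $y$, the left-hand side of law (1) becomes
\[
\nu w',p'\big(\sem{V\cdot w'}p'\mid w'\lk w\mid p'\lk p\big).
\]
If $V$ is a variable, move the two links under the output prefix of $\Call(V,w',p')$ and apply \eqref{e:link}. If $V=\lambda x.M$, apply law (3) for the variable $w$, and \eqref{e:cont} for the body of $V$.

If $M$ is a value $V$, the left-hand side of \eqref{e:cont} communicates at $p$ and becomes $\bout q{y'}.\nu y(\sem{\srv yV}\mid y'\lk y)$. This expands $\sem Vq$ by law (2) for $V$. If $M$ is an application, $p$ occurs only in a link inside the final $\Call$, and not under a replication. Move $p\lk q$ next to that link and apply \eqref{e:link}.
\end{proof}

\section{Barbed congruence without image-finiteness (Section~\ref{s:oc})}\label{a:test}

We prove that barbed congruence of two encodings implies their bisimilarity. Throughout, we ignore the inert garbage left by internal choices.

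\paragraph{Reports}
Fix fresh names $a_0,a_1,a_2,d$. Following~\cite{FG}, define
\[
\mathsf L^k_0=\overline{a_k},\qquad
\mathsf L^k_{n+1}=\mathsf L^i_n\oplus\mathsf L^j_n\ \ \text{where }\{i,j,k\}=\{0,1,2\},\qquad
\Rep_n=\mathsf L^0_n\oplus\overline d .
\]
No two of the $\mathsf L^k_n$ are barbed bisimilar, by induction on the level $n$. At level $0$ their barbs differ. The process $\mathsf L^k_{n+1}$ reaches two classes of level $n$, whereas a process of lower level reaches at most one. It also reaches the class of $\mathsf L^j_n$ for $j\ne k$, which $\mathsf L^j_{n+1}$ does not reach. We deduce that
\begin{equation}\label{e:rep}
\Rep_m\Rightarrow S\bb\Rep_n\quad\text{implies}\quad m=n .
\end{equation}
Indeed, $S$ has the barb $d$ and some barb $a_k$, so $S$ is $\Rep_m$ itself. Then each of $\mathsf L^0_m$ and $\mathsf L^0_n$ is barbed bisimilar to a derivative of the other, which forces $m=n$.

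\paragraph{The tester}
Let $P=\sem Mp$ and $Q=\sem Np$ be barbed congruent. The tester keeps a list $\tilde n$ of names, each marked as \emph{own} or \emph{received}. Initially the list holds $p$ and the free variables of $M$ and $N$, all own. A \emph{move} refers to a position in the list. It is either an input at an own name, whose objects are appended as received, or a bound output at a received name, whose objects are appended as own. A \emph{history} $h$ is a finite sequence of moves. Only finitely many moves $m$ can follow a given history.

Assign distinct reports to all indices of the forms $(h,0)$, $(h,1)$, $(h,2)$ and $(h,i,j)$. For each $h$ define a constant, whose parameters are $\tilde n$ and $a_0,a_1,a_2,d$:
\[
\Test_h=\Rep_{h,0}\oplus\Rep_{h,1}\oplus\bigoplus_{i,j}\big(\bout{n_i}{\tilde b}.\Rep_{h,i,j}\mid n_j(\tilde b).\mathbf 0\big)\oplus\bigoplus_m m.\big(\Rep_{hm,2}\oplus\Test_{hm}\big).
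\]
This is a single finite internal choice. The positions $i$ and $j$ have the same sort; $i$ is own and $j$ is received. All outputs are bound, and against an $\Ipi$ process the list has no repetition. So the tester can be used in both calculi.

Consider the states reachable from $\nu\tilde n(P\mid\Test_\varepsilon)$ and $\nu\tilde n(Q\mid\Test_\varepsilon)$. Only reports have barbs. Once a report is activated, the state is barbed bisimilar to the current derivative of that report. Say that $X$ \emph{announces} $\iota$ if $X\Rightarrow X'\bb\Rep_\iota$ for some $X'$. This property is invariant under $\bb$.

By \eqref{e:rep}, a state with an activated report announces at most the index of that report. Any other state announces $\iota$ iff it can activate $\Rep_\iota$. To see the latter, let $X\Rightarrow X'\bb\Rep_\iota$. Since $X'\Downarrow_d$, some report is activated before $X'$ or can be activated after it. In both cases \eqref{e:rep} identifies its index with $\iota$.

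By Proposition~\ref{p:oc}, the traces of $P$ and $Q$ obey the discipline, so these processes never input at an own name. Hence a state whose tester is $\Test_h$ announces $(h,i,j)$ iff $n_i=n_j$.

\paragraph{The bisimulation}
A trace $s$ of $P$ determines a history $h$, made of the complementary moves, and a list $\tilde n$. Write $X_s(P')$ for $P'\mid\Test_h$ with all the names of the list restricted. Relate $P'$ and $Q'$ if, for some $s$,
\[
P\Arr sP',\qquad Q\Arr sQ',\qquad X_s(P')\bb X_s(Q').
\]
This relation contains $(P,Q)$, and we show that it is a weak bisimulation.

If $P'\arr\tau P''$, then $X_s(Q')\Rightarrow Y$ for some $Y\bb X_s(P'')$. The state $Y$ announces both $(h,0)$ and $(h,1)$, so its tester has not moved. Hence $Y=X_s(Q'')$ with $Q'\Rightarrow Q''$.

Suppose $P'\arr\mu P''$ with $\mu$ visible, and let $m$ be the complementary move. Then $X_s(P')\Rightarrow X_{s\mu}(P'')$, so $X_s(Q')\Rightarrow Y$ for some $Y\bb X_{s\mu}(P'')$. The state $Y$ announces $(hm,0)$ and $(hm,1)$, but not $(hm,2)$. By the first two facts, its tester is either $\Test_{hm}$ or on the way from $\Test_h$ to $\Test_{hm}$. In the second case $Y$ would announce $(hm,2)$. So the tester is $\Test_{hm}$, and $Q'\Arr{\mu'}Q''$ for some action $\mu'$ with the subject and direction of $\mu$.

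The two states announce the same indices $(hm,i,j)$. So an object of $\mu$ is an own name iff the corresponding object of $\mu'$ is that same name. By the discipline, all the other objects are bound. Therefore $\mu'=\mu$ up to the choice of bound names, and $Y=X_{s\mu}(Q'')$.

The transitions of $Q'$ are treated symmetrically. Hence $P\approx Q$, which completes the proof of Proposition~\ref{p:barbed}.\qed

\end{document}
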